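\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}

\title[Iitaka conjecture by restriction to curves]{Iitaka conjecture up to dimension six by restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Birkar's theorem that $C_{n,m}$ is true for $n\le 6$. The essential case is derived from classical Hodge theory over a curve and the classification of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed and has characteristic zero. By a fibre space we mean a surjective morphism $f\colon X\to Z$ with connected fibres between smooth projective varieties. We write $F$ for its geometric generic fibre, which has the same Kodaira dimension as a general closed fibre. One expects pluricanonical forms on $F$ and on $Z$ to produce pluricanonical forms on $X$.

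\begin{conj}[Iitaka, $C_{n,m}$]
Every fibre space $f\colon X\to Z$ with $\dim X=n$ and $\dim Z=m$ satisfies
$$
\kappa(X)\ge \kappa(F)+\kappa(Z).
$$
\end{conj}

Kawamata proved this when $Z$ is a curve \cite{Ka82} and when $F$ has a good minimal model \cite{Ka85}. For $n\le 6$, these results and the minimal model program leave only the case $m=2$, $\kappa(F)=0$, which was settled by Birkar \cite{Bi}. Later Cao \cite{Cao} treated all fibre spaces over surfaces, using singular metrics on direct images, the theorem of Cao and P\u{a}un over abelian varieties, and orbifold uniformisation. Proofs in all dimensions have recently been given by OpenAI \cite{OAI} and by Fu and Xiao \cite{FX}. They combine an adjoint bigness theorem for Hodge line bundles with subadditivity for fibres of log general type. We use none of \cite{Bi,Cao,OAI,FX}, and give new proofs of the two theorems of \cite{Bi}.

\begin{thm}\label{t-six}
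Conjecture $C_{n,m}$ is true for all $m\le n\le 6$.
\end{thm}

\begin{thm}\label{t-surface}
If $f\colon X\to Z$ is a fibre space over a surface and $\kappa(F)=0$, then $\kappa(X)\ge\kappa(Z)$.
\end{thm}

The passage from Theorem \ref{t-surface} to Theorem \ref{t-six} takes a few lines and follows \cite{Bi}. The simplification is in Theorem \ref{t-surface}. Its proof in \cite{Bi} rests on four substantial results:
\begin{itemize}
\item the canonical bundle formula of Fujino and Mori, with the nefness of its moduli part \cite{FM};
\item the nef reduction map \cite{nef};
\item Ambro's bigness theorem for adjoint divisors \cite{Am1};
\item a theorem of Campana and Peternell on numerically trivial twists of $K_X$ \cite{CP}, which depends on Simpson's theorem on cohomology jump loci.
\end{itemize}
We need none of them. We take the largest $\Q$-divisor $L$ on $Z$ whose pullback lies below a relative canonical divisor, away from finitely many fibres. We do not split $L$ into a discriminant and a moduli part, and we do not make it nef. We prove only that its restriction to every curve avoiding a certain finite set is $\Q$-linearly equivalent to an effective divisor (Proposition \ref{p-curves}). On a surface this alone forces $\kappa(K_Z+L)\ge\kappa(Z)$ (Proposition \ref{p-surface}).

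Since so little is asked of $L$, the singular fibres enter only through an estimate in one coordinate chart. There is no semistable reduction, no unipotent reduction and no asymptotic Hodge theory. The deepest Hodge-theoretic input is Deligne's theorem of 1971 on local subsystems of rank one.

Several ingredients are borrowed. The divisor $L$ and the cyclic cover used to study it appear in \cite[\S 2]{FM}. Estimating fibre integrals from below goes back to Fujita \cite{Fu78}. Proposition \ref{p-curves} is an elementary relative of Ambro's theorem that the moduli part over a curve is semi-ample \cite{Am2}, and Deligne's theorem plays the same role there; see \cite{Ka20} for an approach through Simpson's theorem. The division into cases in Proposition \ref{p-surface}, and the use of the Zariski decomposition on K3 surfaces, also occur in \cite{Cao}. What we add is the observation that effectivity on curves suffices, and the direct proof to which it leads.

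\section{Preliminaries}

\emph{Conventions.}
By the Lefschetz principle we take the ground field to be $\C$. A $\Q$-divisor $D$ is torsion if $D\sim_\Q 0$. The Iitaka dimension $\kappa(D)$ is unchanged by pullback along a surjective morphism of normal projective varieties.

\medskip

\emph{Minimal models.}
The next two results are used only to deduce Theorem \ref{t-six} from Theorem \ref{t-surface}.
\begin{itemize}
\item[(M1)] $C_{n,m}$ holds if $m=1$ \cite{Ka82}, and it holds if $F$ has a good minimal model, that is, a minimal model with semi-ample canonical divisor \cite{Ka85}.
\item[(M2)] A smooth projective variety $F$ with $\kappa(F)\ge 0$ and $\dim F-\kappa(F)\le 3$ has a good minimal model. Indeed, the general fibre of its Iitaka fibration has one by the theory of threefolds \cite{Ko}, and this suffices by \cite[Theorem 4.4]{Lai}.
\end{itemize}

\medskip

\emph{Hodge theory.}
Let $q\colon W\to C^\circ$ be a smooth projective family of $d$-folds, $d\ge 1$, over a smooth connected algebraic curve. The local system $R^dq_*\C$ carries the flat Hermitian form
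$$
\langle\alpha,\beta\rangle=i^{d^2}\int\alpha\wedge\bar\beta.
$$
The primitive classes form a local subsystem, whose fibres contain $H^{d,0}$.
\begin{itemize}
\item[(H1)] The Hodge decomposition is orthogonal for this form. The form is positive definite on $H^{d,0}$ and negative definite on $H^{d-1,1}_{\rm prim}$. The Gauss--Manin derivative of a holomorphic section of $H^{d,0}$ lies in $H^{d,0}\oplus H^{d-1,1}_{\rm prim}$. These are the Hodge--Riemann relations and Griffiths transversality \cite[Chapters 6 and 10]{Vo}.
\item[(H2)] Every local subsystem of rank one of $R^dq_*\C$ has finite monodromy \cite[Corollaire 4.2.8(iii)]{De}.
\end{itemize}

\medskip

\emph{Surfaces.}
Let $Z$ be a smooth projective surface. We use the following standard facts; see \cite{BHPV}, together with \cite{Fu79} for (S1) and \cite[\S 3.3]{BL} for (S4).
\begin{itemize}
\item[(S1)] A $\Q$-divisor $D$ is pseudo-effective if and only if $D\cdot H\ge 0$ for all ample $H$. It then has a Zariski decomposition $D=P+N$ into $\Q$-divisors with $P$ nef, $N\ge 0$ and $P\cdot N=0$, and it is big if $D^2>0$ or $P^2>0$. The sum of a big divisor and a pseudo-effective one is big.
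\item[(S2)] (Zariski's lemma) If $\pi\colon Z\to B$ is a fibre space over a curve, every nef $\Q$-divisor supported in fibres is the pullback of a $\Q$-divisor of nonnegative degree on $B$.
\item[(S3)] If $\kappa(Z)=1$, then $Z$ has an elliptic fibration, with general fibre $E$, such that $\kappa(K_Z-\epsilon E)\ge 0$ for some rational $\epsilon>0$. If $\kappa(Z)=0$, then some finite \'etale cover of $Z$ has a birational morphism to a K3 surface or an abelian surface.
\item[(S4)] A pseudo-effective $\Q$-divisor on an abelian variety $A$ is numerically the pullback of an ample $\Q$-divisor on the quotient of $A$ by an abelian subvariety. The quotient may be a point.
\end{itemize}

\medskip

\emph{Effectivity on curves.}
We call a $\Q$-divisor $L$ on $Z$ \emph{effective on curves} if there is a finite set $\Sigma\subset Z$ such that $\kappa(\nu^*L)\ge 0$ for every nonconstant morphism $\nu\colon C\to Z\setminus\Sigma$ from a smooth projective curve. Equivalently, each such $\nu^*L$ has positive degree or is torsion.

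This property is preserved by finite \'etale covers of $Z$. It implies that $L$ is pseudo-effective, by (S1), because a general member of any very ample linear system misses $\Sigma$.

\section{Proofs}

Let $f\colon X\to Z$ be a fibre space over a surface with $\kappa(F)=0$ and $d=\dim F\ge 1$. Let $r$ be the least positive integer with $H^0(F,rK_F)\ne 0$. Choose a nonzero rational section $s$ of $\omega_{X/Z}^{\otimes r}$ which is regular on the generic fibre, and put
$$
\Delta=\tfrac1r\Div(s)\sim_\Q K_X-f^*K_Z.
$$
The components of $\Delta$ which dominate $Z$ have positive coefficients. Define
$$
L=\sum_\Gamma a_\Gamma\Gamma,\qquad
a_\Gamma=\min_{f(T)=\Gamma}\frac{\mult_T\Delta}{\mult_Tf^*\Gamma},
$$
where $\Gamma$ and $T$ run over prime divisors of $Z$ and $X$. The sum is finite. By construction, every component of $\Delta-f^*L$ with negative coefficient is mapped to a point of $Z$.

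\begin{prop}\label{p-curves}
The $\Q$-divisor $L$ is effective on curves.
\end{prop}

\begin{proof}
\emph{Step 1: extracting a root of $s$.}
Write $s=u\theta^r$, where $\theta$ is a rational section of $\omega_{X/Z}$ and $u\in\C(X)$. If $u=u_1^p$ in the function field of $F$ for a prime $p\mid r$, then $u_1\theta^{r/p}$ is a regular pluricanonical form on $F$, against the choice of $r$. So adjoining $u^{1/r}$ to that field gives an extension of degree $r$. Let $W\to X$ be a smooth projective model of $\C(X)(u^{1/r})$. The geometric generic fibre $G$ of $W\to Z$ is then irreducible. The relative $d$-form $\omega=u^{1/r}\theta$ is regular on $G$, since its $r$-th power is the pullback of $s$.

We claim that $h^{d,0}(G)=1$. Let $\rho\colon \bar G\to F$ be the normalisation of $F$ in the function field of $G$. It is \'etale outside $S=\Div(s|_F)\sim rK_F$, so its ramification divisor is at most $\rho^*S$. Hence
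$$
h^0(G,K_G)\le h^0(\bar G,K_{\bar G})\le h^0(\bar G,(r+1)\rho^*K_F)\le 1,
$$
where the last inequality holds because $\kappa(\rho^*K_F)=\kappa(F)=0$.

Choose a dense open set $U\subset Z$ whose complement is a curve containing $\Supp L$. We take it so small that, over $U$, both $X$ and $W$ are smooth, $\omega$ is regular and not identically zero on any fibre, and each $W_z\to X_z$ is generically finite of degree $r$. For $z\in U$ the form $\omega_z$ spans $H^{d,0}(W_z)$. Put
$$
h(z)=\langle\omega_z,\omega_z\rangle=r\int_{X_z}|s|^{2/r}>0.
$$

\emph{Step 2: a lower bound for $h$.}
Let $\Gamma$ be a component of $Z\setminus U$. We claim that near all but finitely many points of $\Gamma$ we have
\begin{equation}\label{e-bound}
h\ge c\,|t|^{2a_\Gamma},
\end{equation}
where $t$ is a local equation of $\Gamma$ and $c>0$ is a constant.

Let $T$ attain the minimum defining $a_\Gamma$, and put $e=\mult_Tf^*\Gamma$. At a general point of $T$ there are analytic coordinates $(x,v,y_1,\dots,y_d)$, and coordinates $(t,v)$ at its image, in which $T=\{x=0\}$ and $f$ is given by $(t,v)=(x^e,v)$. Write $dy=dy_1\wedge\dots\wedge dy_d$. The local generator $(dx\wedge dv\wedge dy)/(dt\wedge dv)$ of $\omega_{X/Z}$ restricts to $dy/(ex^{e-1})$ on the fibres with $t\neq 0$, and $s$ has order $rea_\Gamma$ along $T$. So on these fibres, within a small polydisc where $|x|<1$,
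$$
|s|^{2/r}\ge c'|x|^{2ea_\Gamma-2(e-1)}|dy|^2\ge c'|t|^{2a_\Gamma}|dy|^2
$$
for some $c'>0$. Integrating over the polydisc in $y$ gives \eqref{e-bound}. The claim follows, because a dense Zariski open subset of $T$ has cofinite image in $\Gamma$.

Let $\Sigma$ be a finite set containing the excluded points, the singular points of $Z\setminus U$, and a point of each component of $Z\setminus U$.

\emph{Step 3: restriction to a curve.}
Let $\nu\colon C\to Z\setminus\Sigma$ be a nonconstant morphism from a smooth projective curve. Then $C^\circ=\nu^{-1}(U)$ is nonempty, and we pull $W$, $\omega$ and $h$ back to it. Write $\nu^*L=\sum b_pp$, the sum being over $p\in C\setminus C^\circ$. In a local coordinate $w$ centred at such a point, \eqref{e-bound} gives
\begin{equation}\label{e-curve}
h\ge c_p|w|^{2b_p},\qquad c_p>0.
\end{equation}
There is nothing to prove if $\deg\nu^*L>0$, so assume $\deg \nu^*L\le 0$.

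In any local coordinate $w$ on $C^\circ$, (H1) lets us write $\nabla_{\partial/\partial w}\,\omega=\lambda\omega+\eta$ with $\eta\in H^{d-1,1}_{\rm prim}$. Then $h_w=\lambda h$ and $h_{w\bar w}=|\lambda|^2h+\langle\eta,\eta\rangle$. Therefore
\begin{equation}\label{e-curv}
(-\log h)_{w\bar w}=-\langle\eta,\eta\rangle/h\ge 0,
\end{equation}
with equality only where $\eta=0$. Near $p\in C\setminus C^\circ$, the subharmonic function $-\log h+b_p\log|w|^2$ is bounded above by \eqref{e-curve}, so it extends subharmonically across $p$. These functions, together with $-\log h$ on $C^\circ$, are the local weights of a singular metric on the $\Q$-line bundle $\nu^*L$. Its curvature is a nonnegative measure of total mass $\deg\nu^*L\le 0$, and so it vanishes. By \eqref{e-curv}, $\eta=0$ everywhere.

Thus the line bundle spanned by $\omega$ is preserved by $\nabla$, and its flat sections form a local subsystem of rank one. By (H2) there are an integer $l>0$ and a nowhere zero holomorphic function $\phi$ on $C^\circ$ such that $\phi\,\omega^{\otimes l}$ is flat. The Hermitian form is flat, so $|\phi|^2h^l$ is constant. By \eqref{e-curve}, $|\phi|=O(|w|^{-lb_p})$ near each $p\in C\setminus C^\circ$. Hence $\phi$ is a rational function on $C$ and $\Div(\phi)+l\nu^*L\ge 0$.
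\end{proof}

\begin{prop}\label{p-surface}
Let $Z$ be a smooth projective surface with $\kappa(Z)\ge 0$, and let $L$ be any $\Q$-divisor on $Z$ which is effective on curves. Then $\kappa(K_Z+L)\ge\kappa(Z)$.
\end{prop}

\begin{proof}
Put $D=K_Z+L$. Both summands are pseudo-effective. We may assume that $D$ is not big, and then $\kappa(Z)\le 1$. We first prove the following.

\smallskip

$(*)$ \emph{Let $\pi\colon Z\to B$ be an elliptic fibration with general fibre $E$. If $D-\epsilon E$ is pseudo-effective for some rational $\epsilon>0$, then $\kappa(D)\ge 1$.}

\smallskip

If $D\cdot E>0$, then $D+jE$ is big for $j\gg0$ by (S1). So $D$, which lies strictly between $D+jE$ and $D-\epsilon E$, would be big. Hence $D\cdot E=0$.

Take the Zariski decomposition $D-\epsilon E=P+N$. Then $P\cdot E=N\cdot E=0$, so $N$ is supported in fibres. On all but finitely many fibres, $P$ is therefore $\Q$-linearly equivalent to the restriction of $L$ and has degree zero, so it is torsion. As $\C$ is uncountable, a single multiple $lP$ is trivial on infinitely many fibres. By semicontinuity it has a nonzero section on the generic fibre, and so it is trivial there. Thus $P$ is $\Q$-linearly equivalent to a divisor supported in fibres, and (S2) gives $P\sim_\Q\pi^*M$ with $\deg M\ge 0$. Now $D-N=P+\epsilon E$ is $\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor on $B$. This proves $(*)$.

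\smallskip

If $\kappa(Z)=1$, we are done by $(*)$ and (S3). Let $\kappa(Z)=0$. A finite \'etale cover changes neither the hypotheses nor the conclusion. So by (S3) we may assume that there is a birational morphism $\mu\colon Z\to A$ to a K3 surface or an abelian surface.

\emph{Suppose that $A$ is a K3 surface.} Let $D=P+N$ be the Zariski decomposition. If $P\equiv 0$, then $P$ is torsion because $h^1(\OO_Z)=0$. Assume that $P\not\equiv0$. Since $D$ is not big,
$$
0=P^2=P\cdot K_Z+P\cdot L.
$$
Both terms are nonnegative, so $P\cdot K_Z=0$. For large divisible $l$ we have $h^0(K_Z-lP)=0$, and Riemann--Roch gives $h^0(lP)\ge\chi(\OO_Z)=2$. In both cases $\kappa(D)\ge 0$.

\emph{Suppose that $A$ is abelian.} Put $L_0=\mu_*L$, so that $V=L-\mu^*L_0$ is $\mu$-exceptional. The effective canonical divisor of $Z$ contains every $\mu$-exceptional curve. Hence
$$
D-\epsilon\mu^*L_0=(K_Z+\epsilon V)+(1-\epsilon)L
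$$
is pseudo-effective for small rational $\epsilon>0$. By (S4), $L_0$ is numerically the pullback of an ample $\Q$-divisor on a quotient $B$ of $A$. We have $\dim B\ne2$ since $D$ is not big. If $\dim B=1$, then $(*)$ applies to $Z\to B$.

There remains the case $L_0\equiv 0$. A general very ample curve $C\subset A$ lifts isomorphically to $Z$ and misses both $\Sigma$ and the exceptional curves, so $L_0|_C$ is torsion. The map $\Pic^0(A)\to\Pic^0(C)$ has finite kernel, because $H^1(\OO_A(-C))=0$. So $L_0$ is torsion and $L\sim_\Q V$. Let $V=P+N$ be the Zariski decomposition. From $V\cdot\mu^*C=0$ we get $N\cdot\mu^*C=0$, so $N$ is exceptional. Then $P$ is nef and exceptional, hence zero. Thus $V\ge0$ and $\kappa(D)\ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-surface}]
We may suppose that $\kappa(Z)\ge 0$ and $\dim F\ge 1$. We first pass to a convenient model, as in \cite[Lemma 7.3]{Vi}. By flattening, there is a birational morphism $Z'\to Z$ from a smooth projective surface such that the main component $X_1$ of $X\times_ZZ'$ is flat over $Z'$. Let $X'$ be a resolution of $X_1$, and let $g\colon X'\to Z'$ be the induced fibre space. The fibres of $X_1\to Z'$ have codimension two. So any prime divisor which $g$ maps to a point is exceptional over $X_1$, and therefore over $X$.

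Construct $\Delta$ and $L$ for $g$, and write $\Delta-g^*L=R^+-R^-$ with $R^\pm\ge0$ having no common component. Then $R^-$ is exceptional over $X$, and
$$
K_{X'}+R^-\sim_\Q g^*(K_{Z'}+L)+R^+.
$$
By Propositions \ref{p-curves} and \ref{p-surface},
\[
\kappa(X)=\kappa(K_{X'}+R^-)\ge\kappa(K_{Z'}+L)\ge\kappa(Z')=\kappa(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-six}]
Only the case $\kappa(F)\ge 0$, $m\ge 1$ needs an argument. If $m=1$ or $\dim F-\kappa(F)\le 3$, apply (M1) and (M2). Otherwise $m\ge 2$ and
$$
6\ge n=m+\dim F\ge m+\kappa(F)+4.
$$
This forces $m=2$ and $\kappa(F)=0$, which is the case covered by Theorem \ref{t-surface}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am1} F. Ambro, \emph{Nef dimension of minimal models}, Math. Ann. 330 (2004), 309--322.

\bibitem{Am2} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004), 229--255.

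\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{nef} T. Bauer et al., \emph{A reduction map for nef line bundles}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem{Bi} C. Birkar, \emph{The Iitaka conjecture $C_{n,m}$ in dimension six}, Compos. Math. 145 (2009), 1442--1446; arXiv:0806.4413.

\bibitem{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{CP} F. Campana, T. Peternell, \emph{Geometric stability of the cotangent bundle and the universal cover of a projective manifold}, Bull. Soc. Math. France 139 (2011), 41--74.

\bibitem{Cao} J. Cao, \emph{Kodaira dimension of algebraic fiber spaces over surfaces}, Algebr. Geom. 5 (2018), 728--741; arXiv:1511.07048.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

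\bibitem{FX} J. Fu, Y. Xiao, \emph{Positivity of Hodge line bundles and an analytic proof of Iitaka subadditivity}, arXiv:2612.28601.

\bibitem{FM} O. Fujino, S. Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000), 167--188.

\bibitem{Fu78} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978), 779--794.

\bibitem{Fu79} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\bibitem{Ka82} Y. Kawamata, \emph{Kodaira dimension of algebraic fiber spaces over curves}, Invent. Math. 66 (1982), 57--71.

\bibitem{Ka85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem{Ka20} Y. Kawamata, \emph{On Fujita's semi-ampleness in the rank one case}, arXiv:2012.00300.

\bibitem{Ko} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

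\bibitem{Lai} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011), 533--547; arXiv:0912.3012.

\bibitem{OAI} OpenAI, \emph{Projective Hodge lines and ordinary Iitaka subadditivity}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Vi} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
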